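\documentclass[a4paper,reqno,11pt]{amsart}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[a4paper,scale={0.72,0.74},marginratio={1:1}]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\bbE}{\mathbb{E}}
\newcommand{\bbP}{\mathbb{P}}
\newcommand{\p}{\mathrm{P}}
\newcommand{\e}{\mathrm{E}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\ee}{\mathrm{e}}
\newcommand{\M}{\mathrm{M}}
\newcommand{\rc}{\mathrm{c}}
\newcommand{\ann}{\mathrm{ann}}
\newcommand{\que}{\mathrm{que}}
\newcommand{\ind}{\mathsf{1}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\theta}{\vartheta}
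\renewcommand{\phi}{\varphi}

\begin{document}

\title[Weak interaction scaling for spatially extended pinning]
{A short proof of the weak interaction scaling\\ for spatially extended pinning}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We consider a randomly charged polymer, modelled on a Bessel random walk, that feels an
interface through a potential with a power-law tail. Caravenna and den Hollander showed that
the annealed free energy has a scaling limit for weak interaction, which takes one of
\emph{three forms} according to the tail exponent. We give a short proof that covers the three
forms at once. The free energy is read off from the sign of the solution of a Volterra
equation, and this solution depends continuously on the coefficients. No local limit theorem
and no interchange of limits is needed. The argument also proves the asymptotics that they
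conjectured for the annealed critical curve. In an independent appendix we show that their
lower bound on the \emph{quenched} critical curve fails for some slowly decaying potentials,
and we give a short proof of it under an additional hypothesis.
\end{abstract}

\maketitle

%%%%%%%%%% SECTION 1 %%%%%%%%%%

\section{Introduction}
\label{s:intro}

\subsection{Motivation}

In \emph{spatially extended pinning}, every monomer of a directed polymer interacts with an
interface, with a strength that decays with its height. Caravenna and den Hollander~\cite{CdH}
identified the scaling limit of the annealed free energy of this model for weak interaction,
and found a long-range, an intermediate-range and a short-range regime
\cite[Theorems~1.6--1.8]{CdH}. (We use the numbering of the arXiv version.) They expand the
partition function in a series, as in Caravenna, Sun and Zygouras~\cite{CSZ}, and pass to the
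limit term by term and regime by regime, using the local limit theorems of
Alexander~\cite{Al}. A further argument exchanges this limit with the infinite-volume limit.

Our purpose is to prove this trichotomy by a shorter route, which does not go through the
convergence of partition functions. The only quantitative information that we use about the
walk is the growth of its reversible measure.

Sections~\ref{ss:model}--\ref{ss:Bessel} introduce the model and its continuum counterpart.
Section~\ref{ss:weak} states the scaling theorems. Section~\ref{ss:que} concerns the results
of \cite{CdH} on the quenched model. Section~\ref{ss:disc} describes related work, and
Section~\ref{ss:open} gives open problems and the plan of the proofs.

\subsection{The model}
\label{ss:model}

Write $\N_0=\N\cup\{0\}$, and fix $\alpha\in(0,1)$ and $\theta>0$. The data are as follows.
\begin{itemize}
\item[(1)] A \emph{Bessel random walk} $S=(S_n)_{n\in\N_0}$ on $\Z$, with $S_0=0$ and
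\[
\p(S_{n+1}=x\pm1\mid S_n=x)=\tfrac12[1\pm d(x)].
\]
Here $d\colon\Z\to(-1,1)$ is odd, and $d(x)=(\frac12-\alpha)x^{-1}+O(|x|^{-1-\epsilon})$ as
$|x|\to\infty$ for some $\epsilon>0$.
\item[(2)] I.i.d.\ \emph{charges} $\omega=(\omega_n)_{n\in\N}$, with law $\bbP$, mean $0$,
variance $1$, and $\M(t):=\bbE[\ee^{t\omega_1}]<\infty$ for all $t\in\R$.
\item[(3)] A symmetric \emph{potential} $\phi\colon\Z\to[0,\infty)$, with
$|x|^\theta\phi(x)\to c\in(0,\infty)$ as $|x|\to\infty$.
\end{itemize}
For $\beta\ge0$ and $h\in\R$, the quenched and annealed partition functions are
\begin{equation}
\label{eq:Z}
Z^\omega_{N,\beta,h}:=\e\Big[\ee^{\sum_{n=1}^N(\beta\omega_n-h)\phi(S_n)}\Big],\qquad
Z^\ann_{N,\beta,h}:=\bbE\big[Z^\omega_{N,\beta,h}\big]=\e\Big[\ee^{\sum_{n=1}^N\psi(S_n)}\Big],
\end{equation}
where $\psi(x):=\log\M(\beta\phi(x))-h\phi(x)$. The annealed free energy and critical curve are
\begin{equation}
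\label{eq:F}
F^\ann(\beta,h):=\lim_{N\to\infty}\frac1N\log Z^\ann_{N,\beta,h},\qquad
h_c^\ann(\beta):=\sup\{h\colon F^\ann(\beta,h)>0\}.
\end{equation}
The limit is known to exist, but our scaling proof does not rely on this: it applies to the
upper and the lower limit alike. The quenched quantities $F^\que$ and $h_c^\que$ are defined
in the same way from $Z^\omega_{N,\beta,h}$.

\subsection{The Bessel random walk and the Bessel process}
\label{ss:Bessel}

Put $\kappa:=2^\alpha/\Gamma(1-\alpha)$. The process $|S|$ is a birth-and-death chain on
$\N_0$. Let $P$ be its transition matrix, $\pi$ a reversible measure, and
$a(k):=\pi(k)P(k,k+1)$. For $k\ge1$, the ratio $a(k)/a(k-1)=(1+d(k))/(1-d(k))$ equals
$1+(1-2\alpha)/k$ up to a summable error. We may therefore normalize $\pi$ so that
\begin{equation}
\label{eq:pi}
\pi(k)\sim\kappa\,k^{1-2\alpha},\qquad a(k)\sim\tfrac12\kappa\,k^{1-2\alpha},\qquad k\to\infty.
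\end{equation}
We set $c^*[f]:=\sum_{k\in\N_0}\pi(k)f(k)$.

Let $X=(X_t)_{t\ge0}$ be the Bessel process of dimension $2(1-\alpha)$, reflected at $0$. Write
$\hat\e_x$ for expectation when $X_0=x$, and $\hat\e=\hat\e_0$. We use the following textbook
facts (see \cite[Chapter~5]{IM} and \cite[Chapter~XI]{RY}). The scale function and the speed
measure of $X$ are
\begin{equation}
\label{eq:sm}
s(x):=\frac{x^{2\alpha}}{\alpha\kappa},\qquad m(\dd x):=\kappa\,x^{1-2\alpha}\,\dd x.
\end{equation}
When $X_0=0$, the law of $X_t$ is $t^{\alpha-1}\ee^{-x^2/2t}\,m(\dd x)$, and $X$ can be built
from a Brownian motion $W$ with local times $L^w_t$ by
\begin{equation}
\label{eq:timechange}
s(X_t)=|W_{\rho(t)}|,\qquad
\ell_t^x:=\tfrac12\big(L^{s(x)}_{\rho(t)}+L^{-s(x)}_{\rho(t)}\big),
\end{equation}
where the continuous time change $\rho$ is determined by $\int\ell_t^x\,m(\dd x)=t$. The
function $\ell$ is jointly continuous, and
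$\int_0^Tg(X_t)\,\dd t=\int g(x)\,\ell_T^x\,m(\dd x)$ for measurable $g\ge0$. In particular,
the local time used in \cite{CdH} is
\begin{equation}
\label{eq:L}
\hat L_T(0):=\lim_{\epsilon\downarrow0}\frac1{m([0,\epsilon])}
\int_0^T\ind_{(0,\epsilon)}(X_t)\,\dd t=\ell_T^0.
\end{equation}

\subsection{Scaling for weak interaction}
\label{ss:weak}

Given $\hat\beta,\hat h\in(0,\infty)$, define $\beta_\delta$, $h_\delta$ and the continuum
Hamiltonian $H_T$ by the following table.
\[
\renewcommand{\arraystretch}{1.6}
\begin{array}{c|c|c|c}
\text{range of }\theta & \beta_\delta & h_\delta & H_T\\ \hline
(0,1-\alpha) & \hat\beta\,\delta^{(1-\theta)/2} & \hat h\,\delta^{(2-\theta)/2}
& \frac12\hat\beta^2c^2\int_0^TX_t^{-2\theta}\dd t-\hat hc\int_0^TX_t^{-\theta}\dd t\\
(1-\alpha,2(1-\alpha)) & \hat\beta\,\delta^{\alpha/2} & \hat h\,\delta^{(2-\theta)/2}
& \frac12\hat\beta^2c^*[\phi^2]\,\hat L_T(0)-\hat hc\int_0^TX_t^{-\theta}\dd t\\
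(2(1-\alpha),\infty) & \hat\beta\,\delta^{\alpha/2} & \hat h\,\delta^{\alpha}
& \big\{\frac12\hat\beta^2c^*[\phi^2]-\hat h\,c^*[\phi]\big\}\hat L_T(0)
\end{array}
\]

\begin{theorem}[{\cite[Theorems~1.6--1.8]{CdH}}]
\label{thm:main}
In each of the three regimes, and for all $\hat\beta,\hat h\in(0,\infty)$, the limit
$\hat F^\ann(\hat\beta,\hat h):=\lim_{T\to\infty}\frac1T\log\hat\e[\ee^{H_T}]$ exists in
$[0,\infty)$, and
\begin{equation}
\lim_{\delta\downarrow0}\delta^{-1}F^\ann(\beta_\delta,h_\delta)=\hat F^\ann(\hat\beta,\hat h).
\end{equation}
\end{theorem}

The same proof settles the conjecture in \cite[Remark~1.9]{CdH}. Let $E$ equal
$(2-\theta)/(1-\theta)$, $(2-\theta)/\alpha$ and $2$ in the three regimes, respectively.

\begin{theorem}
\label{thm:curve}
In each regime, $\hat C:=\inf\{\hat h>0\colon\hat F^\ann(1,\hat h)=0\}$ belongs to
$(0,\infty)$, and
\begin{equation}
\lim_{\beta\downarrow0}\beta^{-E}\,h_c^\ann(\beta)=\hat C.
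\end{equation}
\end{theorem}

\begin{remark}
In \cite{CdH} the weights in $c^*$ are the constants $c(k)\sim\kappa k^{1-2\alpha}$ for which
$\p(|S_n|=k)\sim2c(k)n^{\alpha-1}$ as $n\to\infty$ with $n-k$ even. Letting $n\to\infty$ in
the forward equation shows that they form an invariant measure for $|S|$, so $c(k)=\pi(k)$.
The sum defining $c^*$ runs over $\Z$ in the statements of \cite{CdH}, and over $\N_0$ in the
proof \cite[Section~4.4]{CdH}. The latter is the correct reading, since $c(k)$ already
accounts for both sites $\pm k$.
\end{remark}

\subsection{The quenched critical curve}
\label{ss:que}

The remaining theorems of \cite{CdH} are variational formulas for the critical curves and, as
their application, the bounds \cite[Theorem~1.5]{CdH}
\begin{equation}
\label{eq:MBG}
(1+\alpha)\,h_c^\ann\Big(\frac{\beta}{1+\alpha}\Big)\le h_c^\que(\beta)\le h_c^\ann(\beta).
\end{equation}
They are stated in a wider setting. There $S$ is any irreducible recurrent nearest-neighbour
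chain whose first return time to $0$ satisfies $\p(\tau_1=n)=n^{-(1+\alpha)+o(1)}$ for some
$\alpha\ge0$ (along even $n$ in the periodic case), and $\phi\ge0$ is any non-zero function
with limit $0$ at $+\infty$ and a finite limit at $-\infty$.

The upper bound in \eqref{eq:MBG} is Jensen's inequality. We do not reprove the lower bound in
this generality, because it needs an extra hypothesis. In the next theorem the free energies
are computed with the endpoint pinned ($S_N=0$, $N$ even), so that they exist by
super-additivity. By \cite[Appendix~A]{CdH} pinning makes no difference, and our proof of (a)
covers both conventions in any case.

\begin{theorem}
\label{thm:que}
Consider the wider setting, and let $\beta>0$.
\begin{itemize}
\item[(a)] For every chain $S$ and every charge law there is a symmetric potential
$\phi\colon\Z\to(0,1]$, vanishing at infinity, for which the lower bound in \eqref{eq:MBG}
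fails.
\item[(b)] The lower bound in \eqref{eq:MBG} holds if, for every $h>0$,
\begin{equation}
\label{eq:hyp}
z_n(h):=\e\Big[\ee^{-h\sum_{i=1}^n\phi(S_i)}\,\ind_{\{S_n=0\}}\Big]\ge n^{-(1+\alpha)+o(1)},
\qquad n\to\infty,\ n\text{ even}.
\end{equation}
\end{itemize}
\end{theorem}

Restricting to a single excursion shows that \eqref{eq:hyp} holds for the pinning potential
$\ind_{\{x=0\}}$ and, when $S$ is symmetric, for the copolymer potential $\ind_{\{x\le0\}}$.
See also Remark~\ref{rem:srw}.

\subsection{Discussion}
\label{ss:disc}

We indicate where the ideas come from.

\medskip\noindent
{\bf 1.} Locating the edge of a spectrum by means of positive solutions is classical. It goes
back to Sturm, and for non-negative matrices to Vere-Jones~\cite{VJ}. The closest use that we
know is by Collet, Dunlop and Huillet~\cite{CDH}, who obtain in this way the free energy of a
discrete interface in a fixed potential with an inverse-square tail. The continuous dependence
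of the integral equation \eqref{eq:V} on its measure is familiar from the theory of Krein
strings (Kasahara~\cite{Ka}). Comparing walks and diffusions through scale and speed is the
method of Stone~\cite{St}. What we add is the observation that, for this model, the upper and
the lower bound on the free energy both follow from strict inequalities on a \emph{bounded}
interval, and such inequalities pass from the continuum to the lattice.

\medskip\noindent
{\bf 2.} Theorem~\ref{thm:main} has relatives in the weak coupling theory of Schr\"odinger
operators. See Simon~\cite{Si} for short-range potentials, and Ekholm, Enblom and
Kova\v{r}\'ik~\cite{EEK} for long-range attractive potentials in non-integer dimension, where
the order of magnitude of the ground state energy is determined. We do not use these results.

\medskip\noindent
{\bf 3.} The proof of Theorem~\ref{thm:que}(b) is the rare-stretch strategy of Bodineau and
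Giacomin~\cite{BG}. We detect the stretches with a fractional moment, a tool that
Toninelli~\cite{To} used for bounds in the opposite direction. Condition \eqref{eq:hyp} limits
the cost of travelling from one stretch to the next. Since \eqref{eq:MBG} is deduced in
\cite[Section~3]{CdH} from the variational formulas, part (a) shows that these need an extra
hypothesis too. The scaling theorems are not affected.

\subsection{Open problems and outline}
\label{ss:open}

\begin{itemize}
\item[1.] For the Bessel random walk, determine the exponents $\theta$ for which the lower
bound in \eqref{eq:MBG} holds.
\item[2.] Extend Theorems~\ref{thm:main}--\ref{thm:curve} to walks with longer jumps. Our
recursion relies on nearest-neighbour steps.
\end{itemize}

\medskip\noindent
{\bf Outline.} Section~\ref{s:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{s:curve} derives Theorem~\ref{thm:curve}. Appendix~\ref{app:que}, which neither
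section uses, proves Theorem~\ref{thm:que}.

%%%%%%%%%% SECTION 2 %%%%%%%%%%

\section{Proof of Theorem~\ref{thm:main}}
\label{s:main}

\subsection{General strategy}
\label{ss:strategy}

We first put the three regimes into one notation. Let $\Delta_x$ be the unit mass at $x$.
Suppose that $f\ge0$ and $k^\gamma f(k)\to b\in(0,\infty)$ as $k\to\infty$, where
$0\le\gamma\ne2(1-\alpha)$. Define
\begin{equation}
\label{eq:muf}
r(\gamma):=\max\{1-\tfrac\gamma2,\alpha\},\qquad
\mu[f]:=\begin{cases}
b\,x^{-\gamma}\,m(\dd x), & \gamma<2(1-\alpha),\\
c^*[f]\,\Delta_0, & \gamma>2(1-\alpha).
\end{cases}
\end{equation}
We need this for $f=1,\phi,\phi^2$, where $\gamma=0,\theta,2\theta$. The table in
Section~\ref{ss:weak} now reads
\begin{equation}
\label{eq:unified}
\beta_\delta^2=\hat\beta^2\delta^{r(2\theta)},\quad h_\delta=\hat h\,\delta^{r(\theta)},\quad
H_T=\int\ell_T^x\,\mu(\dd x),\qquad
\mu:=\tfrac12\hat\beta^2\mu[\phi^2]-\hat h\,\mu[\phi].
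\end{equation}
Note that $\mu$ has no atoms in $(0,\infty)$ and is non-positive outside a bounded interval.

For a locally finite signed measure $\nu$ on $[0,\infty)$, consider
\begin{equation}
\label{eq:V}
u(x)=1+\int_{[0,x]}\big(s(x)-s(y)\big)\,u(y)\,\nu(\dd y),\qquad
v(x):=\int_{[0,x]}u\,\dd\nu.
\end{equation}
There is a unique continuous solution $u$ (see Section~\ref{ss:volterra}), and
$\dd u=v\,\dd s$ by Fubini's theorem. We call $\nu$ \emph{falling} if $u$ takes a negative
value. We call it \emph{rising} if $u>0$ everywhere and $v(x)>0$ for all large $x$.

\begin{lemma}
\label{lem:sturm}
Let $\nu\le\tilde\nu$ have no atoms in $(0,\infty)$ and be non-negative outside a bounded
interval. Suppose that $(\tilde\nu-\nu)([0,x])>0$ for all $x>0$. If $\nu$ is not falling, then
$\tilde\nu$ is rising.
\end{lemma}

Write $\hat Z_T:=\hat\e[\ee^{H_T}]$. Below, $C$ denotes a constant in $(0,\infty)$ that may
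vary from line to line.

\begin{proposition}
\label{prop:bounds}
Let $\hat\beta,\hat h>0$ and $\lambda\ge0$.
\begin{itemize}
\item[(a)] $\ee^{-o(T)}\le\hat Z_T\le\ee^{O(T)}$ as $T\to\infty$, and $F^\ann\ge0$.
\item[(b)] If $\lambda m-\mu$ is falling, then $\hat Z_T\ge C^{-1}\ee^{\lambda T}$ for all $T$,
and $F^\ann(\beta_\delta,h_\delta)\ge\lambda\delta$ for small $\delta$.
\item[(c)] If $\lambda m-\mu$ is rising, then $\hat Z_T\le C\ee^{\lambda T}$ for all $T$, and
$F^\ann(\beta_\delta,h_\delta)\le\lambda\delta$ for small $\delta$.
\end{itemize}
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\lambda_*:=\inf\{\lambda\ge0\colon\lambda m-\mu\text{ is not falling}\}\in[0,\infty]$.
The measure $\lambda m-\mu$ is falling for $0\le\lambda<\lambda_*$, and by
Lemma~\ref{lem:sturm} it is rising for $\lambda>\lambda_*$. Proposition~\ref{prop:bounds}
therefore gives $\lambda_*<\infty$ and
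\[
\lim_{T\to\infty}\frac1T\log\hat Z_T=\lambda_*
=\lim_{\delta\downarrow0}\delta^{-1}F^\ann(\beta_\delta,h_\delta).\qedhere
\]
\end{proof}

We prove Lemma~\ref{lem:sturm} in Section~\ref{ss:volterra}, and the continuum and discrete
halves of Proposition~\ref{prop:bounds} in Sections~\ref{ss:cont} and~\ref{ss:discrete}.

\subsection{The integral equation}
\label{ss:volterra}

For the moment, allow $s$ in \eqref{eq:V} to be any non-decreasing function with $s(0)=0$.
Write the equation as $u=1+Ku$, on the space of bounded measurable functions on $[0,R]$ with
the supremum norm. The kernel vanishes at $y=x$, so $K^n$ is an integral over strictly ordered
$n$-tuples, and $\|K^n\|\le\{s(R)\,|\nu|([0,R])\}^n/n!$. Hence $I-K$ is invertible, with
\begin{equation}
\label{eq:gronwall}
\|(I-K)^{-1}\|\le\exp\big\{s(R)\,|\nu|([0,R])\big\}.
\end{equation}
This gives existence and uniqueness of $u$, which is continuous if $s$ is. From now on $s$ is
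again the function in \eqref{eq:sm}.

\begin{lemma}
\label{lem:stable}
Let $u_\delta,v_\delta$ be given by \eqref{eq:V} with $(s_\delta,\nu_\delta)$ in place of
$(s,\nu)$. Suppose that, as $\delta\downarrow0$, $s_\delta\to s$ locally uniformly and
\[
\nu_\delta([0,x])\to\nu([0,x]),\qquad|\nu_\delta|([0,x])=O(1)\qquad\forall\,x>0.
\]
Then $u_\delta\to u$ locally uniformly, and $v_\delta(x)\to v(x)$ for all $x>0$.
\end{lemma}

\begin{proof}
Fix $R>0$. Approximation by step functions gives
$\int_{[0,R]}g\,\dd\nu_\delta\to\int_{[0,R]}g\,\dd\nu$ for continuous $g$. Since the total
variations are bounded, the convergence is uniform over the compact family of continuous
functions $y\mapsto(s(x)-s(y))^+u(y)$, $x\in[0,R]$. Together with $s_\delta\to s$, this gives
$\|(K_\delta-K)u\|\to0$. By \eqref{eq:gronwall},
\[
u_\delta-u=(I-K_\delta)^{-1}(K_\delta-K)u\to0\quad\text{uniformly on }[0,R],
\]
and then also $v_\delta(R)\to v(R)$.
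\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:sturm}]
Let $\tilde u,\tilde v$ belong to $\tilde\nu$. By assumption $u\ge0$. The product rule gives
the Wronskian identity
\[
w(x):=u(x)\tilde v(x)-\tilde u(x)v(x)=\int_{[0,x]}u\tilde u\,\dd(\tilde\nu-\nu).
\]
At a first zero $x$ of $\tilde u$ the integral would be positive, while $\tilde v(x)\le0$ would
force $w(x)\le0$. Hence $\tilde u>0$, and $w$ is positive and non-decreasing on $(0,\infty)$.

Choose $R$ with $\nu\ge0$ on $(R,\infty)$. Then $v$ and $\tilde v$ are non-decreasing on
$[R,\infty)$. The limit of $v$ cannot be negative, because $u\ge0$ and $s(\infty)=\infty$. If
$\tilde v\le0$ on all of $[R,\infty)$, then $\tilde u$ is bounded and
$w\le\tilde u\max\{-v,0\}\to0$ at infinity, which is impossible. So $\tilde v$ is eventually
positive.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:bounds} for the Bessel process}
\label{ss:cont}

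Write $H=B^+-B^-$, where the non-decreasing additive functionals $B^+$ and $B^-$ come from the
two terms of $\mu$. Each is a multiple of $\ell_t^0$, or of $\int_0^tX_{t'}^{-\gamma}\dd t'$
with $0<\gamma<2(1-\alpha)$. Its mean is largest when $X_0=0$, by the strong Markov property in
the first case and by stochastic monotonicity of $X$ in the second. The explicit law of $X_t$,
with Fatou's lemma in \eqref{eq:L}, then gives
\[
\sup_x\hat\e_x[B_t^+]\le Ct^{r(2\theta)},\qquad\hat\e[B_t^-]\le Ct^{r(\theta)}.
\]
Since $r(\theta)<1$, Jensen's inequality gives $\hat Z_T\ge\ee^{-o(T)}$. Choose $t_0>0$ with
$\sup_x\hat\e_x[B^+_{t_0}]\le\frac12$. The Markov property gives
$\sup_x\hat\e_x[(B^+_{t_0})^n]/n!\le2^{-n}$ (this is Khas'minskii's lemma~\cite{Kh}), and hence
\begin{equation}
\label{eq:khas}
\hat Z_T\le\hat\e\big[\ee^{B_T^+}\big]\le2^{1+T/t_0}.
\end{equation}
This proves (a).

Let $u$ solve \eqref{eq:V} with $\nu=\lambda m-\mu$. By \eqref{eq:timechange},
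$u(X_t)=G(W_{\rho(t)})$, where
\[
G(w):=1+\int\big(|w|-s(y)\big)^+u(y)\,\nu(\dd y)
\]
is a difference of convex functions. The It\^o--Tanaka formula \cite[Chapter~VI]{RY} says that
$G(W_t)-\frac12\int L_t^w\,G''(\dd w)$ is a local martingale. After the time change, $u(X_t)$
is therefore a local martingale plus
\[
\int\ell_t^y\,u(y)\,\nu(\dd y)=\int_0^tu(X_{t'})\,(\lambda\,\dd t'-\dd H_{t'}).
\]
By the product rule, $\hat M_t:=\ee^{H_t-\lambda t}u(X_t)$ is a local martingale, with
$\hat M_0=1$.

Suppose that $u(R)<0$, and let $\tau$ be the hitting time of $R$. For $t\le T$ we have
$|\hat M_{t\wedge\tau}|\le C\ee^{B_T^+}$, so the stopped process is a martingale by
\eqref{eq:khas}. As $\hat M_\tau<0$, we obtain (b):
\begin{equation}
\label{eq:lower}
1=\hat\e[\hat M_{T\wedge\tau}]\le\hat\e\big[\hat M_T\ind_{\{\tau>T\}}\big]
\le\Big(\max_{[0,R]}u\Big)\,\ee^{-\lambda T}\hat Z_T.
\end{equation}
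If $\nu$ is rising, then $\inf u>0$ and $\hat M$ is a positive supermartingale. We obtain (c):
\begin{equation}
\label{eq:upper}
1\ge\hat\e[\hat M_T]\ge(\inf u)\,\ee^{-\lambda T}\hat Z_T.
\end{equation}

\subsection{Proof of Proposition~\ref{prop:bounds} for the Bessel random walk}
\label{ss:discrete}

Since $\pi$ has infinite mass, $|S|$ is not positive recurrent. As $\psi$ vanishes at infinity,
it follows that $\e[\psi(S_n)]\to0$, and Jensen's inequality gives $F^\ann\ge0$. For (b) and
(c), take $(\beta,h)=(\beta_\delta,h_\delta)$, and let $u,v$ belong to $\nu=\lambda m-\mu$ as
before.

\medskip\noindent
{\bf 1. The recursion.} Define $U\colon\N_0\to\R$ recursively by $U(0)=1$ and
$PU=\ee^{\lambda\delta-\psi}U$. Then
\[
M_n:=\ee^{\sum_{j=0}^{n-1}[\psi(S_j)-\lambda\delta]}\,U(|S_n|)
\]
is a martingale. Multiplying $(P-I)U=(\ee^{\lambda\delta-\psi}-1)U$ by $\pi$ and summing, we
get from reversibility that
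\begin{equation}
\label{eq:flux}
a(k)\,[U(k+1)-U(k)]=\sum_{j=0}^k\pi(j)\big(\ee^{\lambda\delta-\psi(j)}-1\big)U(j).
\end{equation}
Put $k_x:=\lfloor x/\sqrt\delta\rfloor$. Dividing by $a(k)$ and summing once more, we see that
$u_\delta(x):=U(k_x)$ solves \eqref{eq:V} with
\[
s_\delta(x):=\delta^\alpha\sum_{0\le k<k_x}\frac1{a(k)},\qquad
\nu_\delta:=\delta^{-\alpha}\sum_{k\in\N_0}\pi(k)\big(\ee^{\lambda\delta-\psi(k)}-1\big)\,
\Delta_{k\sqrt\delta}.
\]
By \eqref{eq:flux}, $v_\delta(x)$ has the sign of $U(k_x+1)-U(k_x)$.

\medskip\noindent
{\bf 2. Convergence of the coefficients.} By \eqref{eq:pi}, $s_\delta\to s$ locally uniformly.
For $f$ as in \eqref{eq:muf} we have $\pi(k)f(k)\sim b\kappa\,k^{1-2\alpha-\gamma}$, and so
\begin{equation}
\label{eq:sums}
\lim_{\delta\downarrow0}\delta^{r(\gamma)-\alpha}\sum_{k=0}^{k_x}\pi(k)f(k)=\mu[f]([0,x])
\qquad\forall\,x>0.
\end{equation}
Indeed, for $\gamma<2(1-\alpha)$ the sum is asymptotic to
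$b\kappa\,k_x^{2-2\alpha-\gamma}/(2-2\alpha-\gamma)$, and for $\gamma>2(1-\alpha)$ it converges
to $c^*[f]$. This alternative is the source of the three regimes.

Since $\log\M(t)\sim\frac12t^2$ as $t\to0$ and $\phi$ is bounded, we have, uniformly on $\N_0$,
\[
\ee^{\lambda\delta-\psi}-1=\lambda\delta-\tfrac12\beta_\delta^2\phi^2+h_\delta\phi
+o(1)\big(\delta+\beta_\delta^2\phi^2+h_\delta\phi\big).
\]
Thus \eqref{eq:unified} and \eqref{eq:sums}, applied to $f=1,\phi^2,\phi$, verify the
hypotheses of Lemma~\ref{lem:stable}. Hence $u_\delta\to u$ locally uniformly, and
$v_\delta\to v$ on $(0,\infty)$.

\medskip\noindent
{\bf 3. The falling case.} If $u(R)<0$, then $U(k_R)<0$ for small $\delta$. Stop $M$ when $|S|$
hits $k_R$. As in \eqref{eq:lower},
\[
1\le\Big(\max_{k\le k_R}U(k)\Big)\,\ee^{2\|\psi\|_\infty}\,\ee^{-\lambda\delta N}
Z^\ann_{N,\beta,h}\qquad\forall\,N\in\N,
\]
where the factor $\ee^{2\|\psi\|_\infty}$ accounts for the shift of the time index. This
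proves (b).

\medskip\noindent
{\bf 4. The rising case.} For small $\delta$ we have
$\psi\le\phi\,(\beta_\delta^2\phi-h_\delta)$. Moreover, with $C$ independent of $R$ and
$\delta$,
\begin{equation}
\label{eq:tail}
\beta_\delta^2\,\phi(k)\le CR^{-\theta}\beta_\delta^2\,\delta^{\theta/2}\le CR^{-\theta}h_\delta
\qquad\forall\,k>k_R,
\end{equation}
because $r(2\theta)+\theta/2\ge r(\theta)$. Fix $R$ so large that $v(R)>0$ and
$CR^{-\theta}\le1$. For small $\delta$ we then have $\psi(k)\le0$ for $k>k_R$ and, by Step~2,
\[
U(0),\dots,U(k_R)>0,\qquad U(k_R+1)>U(k_R).
\]
Beyond $k_R$, the terms of the sum in \eqref{eq:flux} are non-negative as long as $U$ is
positive. By induction, $U$ is increasing from $k_R$ on, and so $\inf U>0$. As in
\eqref{eq:upper},
\[
1=\e[M_N]\ge(\inf U)\,\ee^{-2\|\psi\|_\infty}\,\ee^{-\lambda\delta N}Z^\ann_{N,\beta,h}
\qquad\forall\,N\in\N.
\]
This proves (c), and completes the proof of Theorem~\ref{thm:main}. \qed

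\begin{remark}
The argument also covers the crossover values $\theta=1-\alpha$ and $\theta=2(1-\alpha)$, which
are left open in \cite[Section~1.9]{CdH}. For $\gamma=2(1-\alpha)$, the sum in \eqref{eq:sums}
is asymptotic to $\frac12b\kappa\log(1/\delta)$ for every $x>0$. For this $\gamma$, replace
$\delta^{r(\gamma)}$ by $\delta^\alpha/\log(1/\delta)$ in \eqref{eq:unified} and
\eqref{eq:sums}, and put $\mu[f]:=\frac12b\kappa\,\Delta_0$. Then \eqref{eq:tail} still holds,
and the proof of Theorem~\ref{thm:main} is unchanged.
\end{remark}

%%%%%%%%%% SECTION 3 %%%%%%%%%%

\section{Proof of Theorem~\ref{thm:curve}}
\label{s:curve}

The point is that Proposition~\ref{prop:bounds}(c) allows $\lambda=0$. Take $\hat\beta=1$, so
that $h_\delta=\hat h\beta_\delta^E$, and set
\[
\nu^{\hat h}:=\hat h\,\mu[\phi]-\tfrac12\mu[\phi^2],\qquad
h_*:=\inf\{\hat h>0\colon\nu^{\hat h}\text{ is not falling}\}\in[0,\infty].
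\]
If $0<\hat h<h_*$, then $\nu^{\hat h}$ is falling. By Lemma~\ref{lem:stable}, so is
$\lambda m+\nu^{\hat h}$ for some $\lambda>0$. Hence $\hat F^\ann(1,\hat h)>0$, and
$F^\ann(\beta,\hat h\beta^E)>0$ for small $\beta$. If $\hat h>h_*$, then $\nu^{\hat h}$ is
rising by Lemma~\ref{lem:sturm}. Hence $\hat F^\ann(1,\hat h)=0$, and
$F^\ann(\beta,\hat h\beta^E)=0$ for small $\beta$. As $F^\ann$ is non-increasing in $h$, we
conclude that $\beta^{-E}h_c^\ann(\beta)\to h_*=\hat C$.

It remains to show that $0<h_*<\infty$. The measure $\nu^0$ is falling: otherwise $v$ would be
negative and non-increasing on $(0,\infty)$, and $u$ would tend to $-\infty$. By
Lemma~\ref{lem:stable}, $\nu^{\hat h}$ is falling for small $\hat h$, so $h_*>0$.

Next, consider $\nu=\mu[\phi]-\frac12\hat\beta^2\mu[\phi^2]$. For $\hat\beta=0$ we have $u>0$
on $[0,1]$, $v(1)>0$, and $\nu\ge0$ on $(1,\infty)$. These three properties persist for some
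small $\hat\beta>0$, by Lemma~\ref{lem:stable} and \eqref{eq:muf}, and they imply that $\nu$ is
rising. Proposition~\ref{prop:bounds}(c), with $\hat h=1$ and $\lambda=0$, gives
$h_c^\ann(\beta)\le(\beta/\hat\beta)^E$ for small $\beta$. So $h_*<\infty$. \qed

%%%%%%%%%% APPENDIX %%%%%%%%%%

\appendix

\section{Bounds on the quenched critical curve}
\label{app:que}

We work in the setting of Section~\ref{ss:que}. A superscript $\rc$ means that
$\ind_{\{S_N=0\}}$ is inserted in \eqref{eq:Z}. Note that $F^\ann$ is continuous in
$(\beta,h)$, being $1$-Lipschitz in $\psi$ for the supremum norm.

\subsection{Proof of Theorem~\ref{thm:que}(a)}

We build a potential that decays so slowly that no path at all collects a positive energy per
monomer. Put $\gamma:=1/(1+\alpha)$, fix $0<h<\gamma^{-1}\log\M(\gamma\beta)$, and write
$\eta_n:=\beta\omega_n-h$. For $f\colon\Z\to[0,1]$, let
\[
D_N(f):=\sup\Big\{\sum_{n=1}^N\eta_nf(x_n)\colon\,x_1,\dots,x_N\in\Z,\ |x_{n+1}-x_n|\le1\Big\}.
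\]
This is a subadditive process, bounded in absolute value by $\sum_{n\le N}|\eta_n|$. By
Kingman's theorem~\cite{Ki}, $D_N(f)/N$ converges a.s.\ and in $L^1$ to
$D(f):=\inf_N\bbE[D_N(f)]/N$. Clearly,
\begin{equation}
\label{eq:D}
D(1)=-h,\qquad|D(f)-D(f')|\le\bbE|\eta_1|\,\|f-f'\|_\infty.
\end{equation}

Let $g_R(x)$ equal $1$ for $|x|\le R$, equal $\frac12$ for $|x|\ge2R$, and be affine in $|x|$
in between. Along a path of length $N$, $g_R(x_n)$ stays within $N/R$ of
$g_R(x_1)\in[\frac12,1]$. Therefore
\[
D(fg_R)\le\frac1N\,\bbE\big[\max\{D_N(f),\tfrac12D_N(f)\}\big]+\frac NR\,\bbE|\eta_1|.
\]
Let $R\to\infty$ and then $N\to\infty$. We find that $D(f)<0$ implies $D(fg_R)<0$ for all
large $R$.

Starting from $f=1$, we can thus choose $R_1$ as large as we like, and then
$R_{k+1}\ge2R_k$, so that $\phi_k:=g_{R_1}\cdots g_{R_k}$ satisfies $D(\phi_k)<0$ for all $k$.
The limit $\phi:=\lim_k\phi_k$ is symmetric and positive, vanishes at infinity, and satisfies
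$\|\phi-\phi_k\|_\infty\le2^{-k}$. By \eqref{eq:D}, $F^\que(\beta,h)\le D(\phi)\le0$. Hence
$h_c^\que(\beta)\le h$.

On the other hand, $\phi=1$ on $[-R_1,R_1]$. For even $L\le R_1$, super-additivity gives
\[
F^\ann(\gamma\beta,\gamma h)\ge\frac1L\log Z^{\ann,\rc}_{L,\gamma\beta,\gamma h}
\ge\log\M(\gamma\beta)-\gamma h+\frac1L\log\p(\tau_1=L).
\]
The right-hand side is positive for some large $L$, and we take $R_1\ge L$. Then
$h<\gamma^{-1}h_c^\ann(\gamma\beta)$, so the lower bound in \eqref{eq:MBG} fails. \qed

\subsection{Proof of Theorem~\ref{thm:que}(b)}

Suppose that $F^\ann(\frac\beta{1+\alpha},\frac h{1+\alpha})>0$. We must show that
$F^\que(\beta,h)>0$. By continuity, there are $0<\gamma<\gamma'<1/(1+\alpha)$ with
$F^\ann(\gamma\beta,\gamma h)>0$. For even $L$, let $Y:=Z^{\omega,\rc}_{L,\beta,h}$. Jensen's
inequality and integration of the tail of $Y$ give
\[
Z^{\ann,\rc}_{L,\gamma\beta,\gamma h}\le\bbE[Y^\gamma]
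\le1+\frac{\gamma}{\gamma'-\gamma}\,\sup_{t\ge1}\,t^{\gamma'}\bbP(Y\ge t).
\]
So we can choose $t=t(L)\ge1$ such that $p\,t^{\gamma'}$ grows at least exponentially in $L$,
where $p:=\frac12\bbP(Y\ge t)$.

Cut the charges into blocks of length $L$. Call a block \emph{good} if its copy of $Y$ is at
least $t$ and an independent fair coin shows heads. This has probability $p\le\frac12$. Let $J$
be the total length of the blocks before the first good one, so that $\bbE[J+L]=L/p$. Given
$J$, each of $\omega_1,\dots,\omega_J$ has mean at least $-\bbE|\omega_1|/(1-p)\ge-2$. The
logarithm of the partition function is convex and non-decreasing in the charges. Hence, by
\eqref{eq:hyp},
\[
\bbE\big[\log Z^{\omega,\rc}_{J,\beta,h}\,\big|\,J\big]\ge\log z_J(|h|+2\beta)
\ge-C-\frac1{\gamma'}\log(J+1),
\]
with $C$ independent of $L$. Now pin the walk at both ends of every good block. The pieces
between the right ends of successive good blocks are i.i.d., so the law of large numbers and
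Jensen's inequality give
\[
F^\que(\beta,h)\ge\frac pL\Big(\log t+\bbE\big[\log Z^{\omega,\rc}_{J,\beta,h}\big]\Big)
\ge\frac pL\Big(\frac1{\gamma'}\log\frac{p\,t^{\gamma'}}{L}-C\Big).
\]
This is positive for large $L$. \qed

\begin{remark}
\label{rem:srw}
For simple random walk, \eqref{eq:hyp} holds whenever $\sum_{k\ge1}k\phi(k)<\infty$. Indeed,
for $k\ge1$, time reversal and the ballot theorem give
$\sum_{i\le n}\p(S_i=k,\tau_1=n)=\frac{2k}n\p(S_n=2k)\le Ckn^{-3/2}$. A positive excursion of
length $n$ therefore visits $k$ at most $Ck$ times on average, and Jensen's inequality yields
$z_n(h)\ge C^{-1}n^{-3/2}$ for even $n$.
\end{remark}

%%%%%%%%%% BIBLIOGRAPHY %%%%%%%%%%

\end{document}
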